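# Kinetic Maps beyond the Edge of Stability: Global Attraction and Capture after the Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

Beyond the edge of stability, gradient descent with momentum diverges on a quadratic loss. A *kinetic map*, which shortens long steps, creates a period-two orbit there. Itin (2026) determined when this orbit is linearly stable in a one-dimensional model, and found numerically that trajectories often miss it. We develop a global theory in any dimension.

(i) Let the momentum buffer store the mapped step in place of the raw momentum. Then, for every momentum coefficient $\beta<1$, every learning rate and every elasticity profile with values in $(0,1)$ and vanishing step multiplier at infinity, each trajectory converges to the minimum or to a symmetric period-two orbit. Beyond the edge, and for $\beta>0$, almost every trajectory ends in the top eigenspace, exactly at the effective edge of stability.

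(ii) When the edge is crossed slowly in the one-dimensional model, the nonlinear dynamics obeys the entry–exit relation. All starts outside an exponentially small set are then captured by the orbit.

(iii) With the raw buffer, the same conclusions hold if $\beta$ is below the Bregman symmetry coefficient of the kinetic energy, and this constant is optimal in general. The cubic-Legendre map is globally reliable for $\beta\le0.435$, but has an attracting period-four cycle for $\beta\ge0.63$ at all large learning rates.

## 1 Introduction

Polyak (1964) obtained the heavy-ball method by letting a particle move with friction on the loss. Hamiltonian descent gives this particle a non-quadratic kinetic energy $K$, so that the step is $\nabla K$ of the momentum (Maddison et al., 2018). Such methods are usually analysed for steps small enough to keep the minimum stable. Neural networks, however, are often trained at the *edge of stability* (EoS), where the iterates oscillate along the sharpest direction (Cohen et al., 2021).

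Itin (2026) studied kinetic maps in this regime. For one eigendirection of a quadratic, the symmetric period-two orbit is strictly linearly stable exactly when the elasticity of the map on the orbit lies in $(0,1)$. This criterion is local. In the simulations of that paper, maps that satisfy it still produced period-four cycles and chaos. Only maps of high elasticity attracted all sampled starts, at the cost of large oscillations, and no global statement was proved.

We show that, for these maps, the competing attractors come from storing the *unmapped* momentum. Our contributions are:

1. **Period-two orbits and global attraction (Section 3).** One energy identity covers every dimension and every learning rate. If the mapped step is written back into the buffer, it gives convergence from every start for every $\beta<1$ (Theorem 1). We deduce the effective-edge law, its corrected form for per-tensor maps, and a bound under arbitrary gradient errors.
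2. **Delayed passage and capture (Section 4).** We prove a nonlinear entry–exit theorem for starts of order one, which also identifies the attractor reached after the exit (Theorem 5).
3. **Limits of the raw buffer (Section 5).** For the original scheme we give explicit values of $\beta$ below which attraction is global and above which it fails (Theorem 6).

Section 6 discusses limitations. The appendices complete all proofs.

## 2 Background and kinetic maps

### 2.1 Related work

**Edge of stability.** Without momentum, convergence to a period-two orbit is known for one-dimensional even losses with decreasing curvature (Ma et al., 2022) and for normalized gradient descent on quadratics (Arora et al., 2022). Litman (2026) describes two-cycles as critical points of a functional. Regis (2026) extends this functional to momentum and relates its Hessian to linear stability. These variational descriptions do not exclude longer cycles. Fong and Yang (2026) construct four-cycles for Adam, and Goujaud et al. (2023) construct roots-of-unity cycles for the heavy ball; we adapt the latter in Section 5.

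**Nonlinear friction.** The write-back rule itself is known. Mai and Johansson (2021) analyse it for norm clipping, and Attouch et al. (2020) use it in the form of a proximal step on a damping potential. These works concern convergence to stationary points. Our contribution is its dynamics once the minimum is unstable.

**Energies that force period two.** Symmetric networks with parallel updates settle on orbits of period at most two, because of an energy that is bilinear in consecutive states (Goles and Olivos, 1980; Marcus and Westervelt, 1989). Our energy adapts this idea to momentum. The symmetry coefficient that appears in it is due to Bauschke et al. (2017). Nilsson and Giselsson (2025) computed it for powers of the Euclidean norm.

### 2.2 Kinetic maps and two buffers

Let $f(x)=\frac12\langle x,Hx\rangle$ on $\mathbb R^d$, with $H\succ0$. A *kinetic energy* is an even, convex, $C^1$ function $K$ with $K(0)=0$. Write $\psi=\nabla K$, and let $L=K^*$ be the convex conjugate. For $\eta>0$ and $\beta\in[0,1)$ we study

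$$
q_{t+1}=\beta m_t+(1-\beta)Hx_t,\qquad u_{t+1}=\psi(q_{t+1}),\qquad x_{t+1}=x_t-\eta u_{t+1},\tag{1}
$$

with $u_0=\psi(q_0)$ and one of two buffers:

- **Raw buffer**, $m_t=q_t$. For $d=1$ this is the reduced model of Itin (2026).
- **Write-back buffer**, $m_t=u_t$. This requires no additional computation.

The Bregman divergence and the symmetry coefficient of $K$ are

$$
D(a,b)=K(a)-K(b)-\langle\psi(b),a-b\rangle,
$$

$$
\alpha(K)=\max\{\alpha\in[0,1]: D(a,b)\ge\alpha D(b,a)\text{ for all }a,b\}.
$$

**Condition (H).** Either the buffer is write-back and $\psi$ is 1-Lipschitz, or the buffer is raw and $\beta<\alpha(K)$.

A radial map $\psi(q)=g(\|q\|)q$ has step multiplier $g$, speed $\phi(z)=zg(z)$ and elasticity $\varepsilon=z\phi'/\phi$. We call it *admissible* if:

- $\phi$ is positive on $(0,\infty)$ and $C^1$ on $[0,\infty)$, with $\phi(0)=0$ and $\phi'(0)=1$;
- $0<\varepsilon(z)<1$ for $z>0$;
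- $g(z)\to0$ as $z\to\infty$.

Then $\nabla^2K$ has eigenvalues $g$ and $g\varepsilon$, both in $(0,1]$. Hence **with write-back, every admissible map satisfies (H) for every $\beta<1$**. Examples are the relativistic map $\phi=z/\sqrt{1+z^2}$ and the Legendre power maps $\phi+\phi^n=z$, $n>1$. The cases $n=2$ and $n=3$ are called cubic and quartic.

Put

$$
\kappa=\frac{1-\beta}{1+\beta},\qquad R=\frac{\kappa\eta\lambda_{\max}(H)}2,\qquad C=(1-\beta)\eta H .
$$

For an admissible map, both buffers linearize at the minimum to the ordinary heavy ball, whose edge is $R=1$.

Let $F$ be the one-step map on states $s=(x,q)$. A *symmetric orbit* is a pair $\pm s$ with $F(s)=-s$; the minimum counts as the trivial one. A trajectory *converges to it* if $(-1)^ts_t$ tends to $s$ or to $-s$.

## 3 Period-two orbits and global attraction

Let $G=L$ for the raw buffer and $G(u)=\frac12\|u\|^2$ for write-back. Define

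$$
\Phi(u)=L(u)+\beta G(u)-\tfrac14\langle u,Cu\rangle .
$$

**Theorem 1 (Global attraction).** *Assume (H). The dimension, $H\succ0$ and $\eta>0$ are arbitrary.*

*(i) Every bounded trajectory satisfies $x_{t+2}-x_t\to0$. If $\psi(q)=o(\|q\|)$ at infinity, every trajectory is bounded.*

*For the remaining parts, let $\psi$ be admissible. Alternatively, let $K$ be semialgebraic and $C^2$, with $\nabla^2K\succ0$ and $\psi(q)=o(\|q\|)$.*

*(ii) Every trajectory converges to a single symmetric orbit. The symmetric orbits are given by $\nabla\Phi(u)=0$ and $x=\eta u/2$ up to the sign convention $x=-\eta u/2$ fixed by (1), where $u=\psi(q)$.*

*(iii) A symmetric orbit is strictly linearly stable if and only if $\nabla^2\Phi(u)\succ0$. If $\beta>0$, Lebesgue-almost every start $(x_0,q_0)$ converges to an orbit with $\nabla^2\Phi(u)\succeq0$.*

Explicitly, the state on such an orbit has $x=-\eta u/2$. Part (i) includes norm clipping with write-back. Parts (ii) and (iii) include the relativistic, cubic and quartic maps applied per tensor or per coordinate.

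*Proof (the energy identity; Appendix A gives the rest).* Put $x_{-1}=x_0+\eta u_0$ and

$$
V_t=\frac{1-\beta}{\eta}\langle x_t,Hx_{t-1}\rangle+L(u_t)+\beta G(u_t).\tag{2}
$$

This is a function $V(x_t,q_t)$ of the state, because $x_{t-1}=x_t+\eta u_t$. In terms of the midpoint $\bar x_t=(x_t+x_{t-1})/2$,

$$
V_t=\frac{1-\beta}{\eta}\langle\bar x_t,H\bar x_t\rangle+\Phi(u_t).\tag{3}
$$

Drop the index $t$ and mark time $t+1$ by a prime. Since $x_{t+1}-x_{t-1}=-\eta(u'+u)$, the first term of (2) changes by

$$
-(1-\beta)\langle Hx,u'+u\rangle=-\langle q'-\beta m,u'+u\rangle .
$$

Using $L(u)=\langle q,u\rangle-K(q)$ and the evenness of $K$, we get

$$
L(u')-L(u)-\langle q',u'+u\rangle=-D(q',-q),
$$

$$
E:=G(u')-G(u)+\langle m,u'+u\rangle=
\begin{cases}D(-q,q')&\text{(raw)},\\[2pt] \tfrac12\|u'+u\|^2&\text{(write-back)}.\end{cases}
$$

Therefore

$$
V_{t+1}-V_t=-D(q',-q)+\beta E.\tag{4}
$$

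For the raw buffer, $E\le D(q',-q)/\alpha(K)$. For write-back, $E\le D(q',-q)$, because a convex function with 1-Lipschitz gradient satisfies $D(a,b)\ge\frac12\|\psi(a)-\psi(b)\|^2$ (Nesterov, 2004, Theorem 2.1.5). Under (H), then,

$$
V_{t+1}\le V_t-\gamma\,D(q_{t+1},-q_t),\tag{5}
$$

with $\gamma=1-\beta/\alpha(K)>0$ or $\gamma=1-\beta>0$, respectively. The step $\eta$ and the matrix $H$ do not appear in the decrement. ∎

Freezing the multiplier $g$ turns (1) into a linear heavy-ball method. Its stability ratio is

$$
R_{\rm eff}=\frac{(1-\beta)\eta\lambda_{\max}\,g}{2(1+\beta\mu)},\qquad \mu=1\ \text{(raw)},\quad \mu=g\ \text{(write-back)}.
$$

For the raw buffer this is the ratio $Rg$ of Itin (2026).

**Corollary 2 (Effective edge from almost every start).** *Let $\psi$ be admissible and assume (H).*

*(i) If $R\le1$, every trajectory converges to the minimum.*

*(ii) If $R>1$ and $\beta>0$, almost every trajectory converges to a symmetric orbit in the top eigenspace of $H$, and $R_{\rm eff}\to1$. The limiting multiplier is*

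$$
g^*=\frac1R\quad\text{(raw)},\qquad g^*=\frac1{1+(1+\beta)(R-1)}\quad\text{(write-back)}.
$$

*If the top eigenvalue is simple, the convergence is geometric.*

For $\beta=0$ the two buffers coincide. If also $d=1$ and $R>1$, the minimum repels, so every trajectory that does not land exactly on it reaches the orbit. For Legendre power maps the one-step map is at most three-to-one, so only countably many starts are exceptional. This proves the momentum-free part of the numerical observation in Itin (2026, Section 5).

Now apply one map to each block $B$ of parameters. Let $\Gamma=\operatorname{diag}(g_B)$, and put $P=(1+\beta)\Gamma^{-1}$ for the raw buffer and $P=\Gamma^{-1}+\beta I$ for write-back. The frozen stability ratio becomes $R_{\rm eff}=\frac12\lambda_{\max}(P^{-1}C)$.

**Proposition 3 (Per-block maps).** *Let each block carry a semialgebraic admissible map. Assume (H), $\beta>0$ and $R>1$. Almost every trajectory converges to an orbit on which*

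$$
1\le R_{\rm eff}\le1/\varepsilon_*,
$$

*where $\varepsilon_*$ is the smallest block elasticity on that orbit. With the raw buffer and two blocks, every value in $[1,1/\varepsilon_*)$ occurs on a strictly stable orbit.*

So the exact effective-edge law can fail for per-tensor maps, by a factor that the elasticity controls.

**Proposition 4 (Gradient errors).** *Use write-back, with $\psi$ 1-Lipschitz and $\psi(q)=o(\|q\|)$. Replace $Hx_t$ in (1) by $Hx_t+\zeta_t$, where the $\zeta_t$ are arbitrary. Then $\inf\Phi$ is finite, and for all $T$,*

$$
\sum_{t<T}\|x_{t+1}-x_{t-1}\|^2\le\frac{4\eta^2}{1-\beta}\,(V_0-\inf\Phi)+4\eta^2\sum_{t<T}\|\zeta_t\|^2 .
$$

The errors may represent minibatch noise or the non-quadratic part of a loss. Their coefficient does not depend on $\beta$, $H$, $K$ or $d$.

## 4 Delayed passage and capture

A slowly swept instability appears late (Neishtadt, 1987; for period doubling, Baesens, 1991). Itin (2026) derived the linear version of this delay for (1) and tested it in a network. Theorem 1 lets us start far from the minimum and follow the trajectory after it leaves.

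Let $d=1$ and $\beta>0$, and vary the learning rate so that $R_t=R_{\rm in}+\rho t$. The Jacobian at the minimum has trace $(1+\beta)(1-2R)$ and determinant $\beta$. Let $\Lambda(R)$ be the logarithm of its spectral radius. The eigenvalues are complex, and $\Lambda=\frac12\log\beta$, between

$$
R_\pm=\frac12\pm\frac{\sqrt\beta}{1+\beta}.
$$

Above $R_+$ the function $\Lambda$ increases, and it vanishes at $R=1$. Take $R_{\rm in}\in(R_-,R_+)$ and define $R_{\rm out}>1$ by

$$
\int_{R_{\rm in}}^{R_{\rm out}}\Lambda(R)\,dR=0 .
$$

**Theorem 5 (Entry–exit and capture).** *Let $\psi$ be admissible and assume (H). Fix a compact set $X$ of starts, $\delta>0$ and $R_{\rm end}>R_{\rm out}+\delta$. As $\rho\to0$:*

*(i) $s_t\to0$, uniformly over starts in $X$ and times with $R_{\rm in}+\delta\le R_t\le R_{\rm out}-\delta$.*

*(ii) There are $c_*>0$ and sets $X_\rho$ of area at most $e^{-c_*/\rho}$ with the following property. The distance from $s_t$ to the period-two orbit at $R_t$ tends to zero, uniformly over starts in $X\setminus X_\rho$ and times with $R_{\rm out}+\delta\le R_t\le R_{\rm end}$.*

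*Proof sketch.* Global attraction at $R_{\rm in}$ brings $X$ into the linear regime. An area estimate shows that few starts remain there past $R_{\rm out}$. A trajectory that leaves follows the unstable manifold of the frozen system, and (5) prevents it from returning. Appendix B gives the full proof.

## 5 How much momentum the raw buffer tolerates

For $p\in[0,1)$ define

$$
\alpha_p=\inf_{0<r\le1}\frac{p+(1+p)r+r^{1+p}}{1+(1+p)r^p+p\,r^{1+p}},\qquad
M_p=\sup_{0<r\le1}\frac{r^p-r}{1+r^{1+p}},\qquad
\beta_p=\frac{1-M_p}{1+M_p}.
$$

**Theorem 6 (Raw buffer).**

*(i) If an admissible map has elasticity at least $p>0$ everywhere, then $\alpha(K)\ge\alpha_p$ in every dimension, also when the map is applied per block. Hence (H) holds for $\beta<\alpha_p$.*

*(ii) The constant $\alpha(K)$ in (H) is optimal. For any $0<\alpha<\beta<1$ there is a kinetic energy on $\mathbb R^2$ with $\alpha(K)\ge\alpha$ for which (1), with $H=I$ and a suitable $\eta$, has a periodic trajectory that violates $x_{t+2}-x_t\to0$.*

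*(iii) Let $d=1$, and let $\psi$ be admissible with $\varepsilon(z)\to p\in[0,1)$ as $z\to\infty$. If $\beta>\beta_p$, then for every sufficiently large $R$ there is a strictly linearly stable cycle of period four. An open set of starts therefore misses the period-two orbit.*

The proof is in Appendix C, which also evaluates the constants:

| map | $p$ | raw: only symmetric limits | raw: stable four-cycle at large $R$ | write-back: only symmetric limits |
|---|---|---|---|---|
| relativistic | $0$ | $\beta=0$ | $\beta>0$ | all $\beta<1$ |
| quartic | $1/3$ | $\beta<2-\sqrt3$ | $\beta>(9-4\sqrt2)/7$ | all $\beta<1$ |
| cubic | $1/2$ | $\beta\le0.435$ | $\beta\ge0.63$ | all $\beta<1$ |

Thus the cubic map's success on the sampled starts of Itin (2026), up to $\beta=0.99$, does not extend to all starts. This agrees with the failures from large starts reported there.

**Corollary 7 (The price of the raw buffer).** *Take $d=1$ and a Legendre power map with $p=1/n$. For all trajectories to converge to symmetric orbits at all learning rates, it is sufficient that $1-p<(1-\beta)/3$ and necessary that $1-p\le3.1\kappa$.*

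On the period-two orbit of such a map, $\|x\|=\frac\eta2(R-1)^{p/(1-p)}$. Global reliability thus forces an exponent of order $1/(1-\beta)$, which exceeds five at $\beta=0.9$. The relativistic map with write-back is globally reliable and has $\|x\|<\eta/2$ on its orbit.

## 6 Discussion and conclusions

### 6.1 Connections to nonlinear dynamics

**Friction.** With the quartic map, write-back reads

$$
u_{t+1}+\|u_{t+1}\|^2u_{t+1}=\beta u_t+(1-\beta)\nabla f(x_t).
$$

The nonlinearity now acts as implicit cubic friction. With the raw buffer it acts as a speed-dependent mass, and phase-space volume contracts only by $\beta^d$ per step. Identity (4) separates the two cases: asymmetry of the Bregman divergence can feed a longer cycle only through the raw buffer.

**Non-quadratic losses.** With the raw buffer, eliminating $x$ gives

$$
q_{t+1}-(1+\beta)q_t+\beta q_{t-1}=-C\nabla K(q_t).\tag{6}
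$$

This is the ordinary heavy ball on the loss $K$. Theorem 1 therefore also describes the heavy ball on even convex losses, in any dimension and at any step, when $\beta<\alpha(K)$.

### 6.2 Limitations

- For a particular map with the raw buffer, the range $\alpha_p\le\beta\le\beta_p$ remains open. The optimality in Theorem 6(ii) concerns general kinetic energies.
- "Almost every" refers to $(x_0,q_0)$ jointly. On the slice $q_0=0$ we prove convergence to a symmetric orbit, but not generic selection of the top one.
- Theorem 5 is one-dimensional and has no noise.
- Outside quadratic losses, the result available for (1) is Proposition 4. Adam's changing preconditioner is not covered.
- We report no experiments and make no claim about the performance of trained networks.

### 6.3 Conclusions

With the mapped step stored in the buffer, the elasticity condition $0<\varepsilon<1$ becomes a global guarantee, in every dimension and at every momentum and learning rate. With the raw buffer this holds only up to a bounded momentum, for which we have given explicit lower and upper bounds.

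## References

- Arora, Li, Panigrahi (2022). Understanding gradient descent on the edge of stability in deep learning. ICML.
- Attouch, Bolte, Svaiter (2013). Convergence of descent methods for semi-algebraic and tame problems. *Math. Program.* 137.
- Attouch, Boţ, Csetnek (2020). Fast optimization via inertial dynamics with closed-loop damping. arXiv:2008.02261.
- Baesens (1991). Slow sweep through a period-doubling cascade. *Physica D* 53.
- Bauschke, Bolte, Teboulle (2017). A descent lemma beyond Lipschitz gradient continuity. *Math. Oper. Res.* 42.
- Cohen, Kaur, Li, Kolter, Talwalkar (2021). Gradient descent on neural networks typically occurs at the edge of stability. ICLR.
- Fong, Yang (2026). Adam at the edge of stability. arXiv:2608.20638.
- Goles, Olivos (1980). Periodic behaviour of generalized threshold functions. *Discrete Math.* 30.
- Goujaud, Taylor, Dieuleveut (2023). Provable non-accelerations of the heavy-ball method. arXiv:2307.11291.
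- Itin (2026). Physics-inspired optimizers beyond the edge of stability. arXiv:2610.27321.
- Kurdyka (1998). On gradients of functions definable in o-minimal structures. *Ann. Inst. Fourier* 48.
- Lee, Panageas, Piliouras, Simchowitz, Jordan, Recht (2019). First-order methods almost always avoid strict saddle points. *Math. Program.* 176.
- Litman (2026). The origin of edge of stability. arXiv:2604.20446.
- Ma, Kunin, Wu, Ying (2022). Beyond the quadratic approximation: the multiscale structure of neural network loss landscapes. *J. Mach. Learn.* 1.
- Maddison, Paulin, Teh, O'Donoghue, Doucet (2018). Hamiltonian descent methods. arXiv:1809.05042.
- Mai, Johansson (2021). Stability and convergence of stochastic gradient clipping. arXiv:2102.06489.
- Marcus, Westervelt (1989). Dynamics of iterated-map neural networks. *Phys. Rev. A* 40.
- Neishtadt (1987). Persistence of stability loss for dynamical bifurcations I. *Differential Equations* 23.
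- Nesterov (2004). *Introductory Lectures on Convex Optimization.*
- Nilsson, Giselsson (2025). The symmetry coefficient of positively homogeneous functions. arXiv:2504.18296.
- Polyak (1964). Some methods of speeding up the convergence of iteration methods. *USSR Comput. Math. Math. Phys.* 4.
- Regis (2026). Variational structure at the edge of stability. arXiv:2608.21660.
- Taylor, Hendrickx, Glineur (2017). Smooth strongly convex interpolation and exact worst-case performance of first-order methods. *Math. Program.* 161.

## A Proofs for Section 3

**Theorem 1(i).** On a bounded trajectory $V$ is bounded below, so (5) gives $D(q_{t+1},-q_t)\to0$. If $D(a,b)=0$, then $a$ minimizes $K-\langle\psi(b),\cdot\rangle$, so $\psi(a)=\psi(b)$. By compactness $u_{t+1}+u_t\to0$, that is, $x_{t+1}-x_{t-1}\to0$.

Suppose $\psi(q)=o(\|q\|)$. For each $\omega>0$ we have $K(q)\le\omega\|q\|^2+c_\omega$, hence $L(u)\ge\|u\|^2/(4\omega)-c_\omega$. Since $G\ge0$, the function $\Phi$ is bounded below and coercive. By (3) and (5), $u_t$ and $\bar x_t$ are bounded, and so is $x_t$. Finally $\|m_t\|\le\|q_t\|$ gives $\|q_{t+1}\|\le\beta\|q_t\|+O(1)$, so $q_t$ is bounded.

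**Theorem 1(ii): limit points.** Now $K$ is strongly convex on bounded sets. With $d_t=\|q_{t+1}+q_t\|$, (5) gives

$$
V_t-V_{t+1}\ge c\,d_t^2\tag{7}
$$

for some $c>0$, so $d_t\to0$. Moreover,

$$
(1-\beta)H(x_t+x_{t-1})=q_{t+1}+q_t-\beta(m_t+m_{t-1}).\tag{8}
$$

Thus $s_{t+1}+s_t\to0$. The limit set of $(-1)^ts_t$ is therefore connected and consists of solutions of $F(s)=-s$.

This equation reads $-q=\beta m+(1-\beta)Hx$ and $-x=x+\eta u$. Equivalently, $x=-\eta u/2$ and $q+\beta m=Cu/2$. Since $\nabla L(u)=q$ and $\nabla G(u)=m$, the last condition is $\nabla\Phi(u)=0$.

**Convergence for an admissible map.** The orbit equation is $(1+\beta\mu)q=\frac12gCq$. A nonzero solution is an eigenvector of $H$, with an eigenvalue $\lambda_j$ such that

$$
(1+\beta\mu)/g=(1+\beta)R_j,\qquad R_j=\kappa\eta\lambda_j/2 .\tag{9}
$$

The left side increases strictly from $1+\beta$ to infinity with $\|q\|$. The solutions are thus the origin and one sphere in each eigenspace with $R_j>1$. The connected limit set lies in one of these.

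Suppose it lies in a sphere, and let $\tilde q_t$ be the projection of $q_t$ on the corresponding eigenspace. By (1),

$$
\tilde q_{t+2}=a_t\tilde q_{t+1}-\beta\mu_t\tilde q_t
$$

with scalars $a_t$ and $\mu_t\in(0,1]$. Hence $\|\tilde q_{t+1}\wedge\tilde q_t\|=O(\beta^t)$. The norms converge to a positive number and $d_t\to0$, so the angles between $\tilde q_{t+1}$ and $-\tilde q_t$ are summable. Therefore $(-1)^tq_t$ converges, and by (1) so does $(-1)^tx_t$.

**Convergence for semialgebraic $K$.** We follow the argument of Attouch et al. (2013). Along the trajectory,

$$
\nabla_xV=\tfrac{2(1-\beta)}{\eta}H\bar x_t,\qquad \nabla_qV=\nabla^2K(q_t)(q_{t+1}+q_t).
$$

By (8), $\|\nabla V(s_t)\|=O(d_t+d_{t-1})$.

Let $V_\infty=\lim V_t$. If this value is attained, then $d_t=0$ from that time on. Otherwise we use the Łojasiewicz inequality for $C^1$ semialgebraic functions (Kurdyka, 1998). On a bounded set there are $\vartheta\in(0,1)$ and $c'>0$ such that $(V-V_\infty)^\vartheta\le c'\|\nabla V\|$ whenever $V-V_\infty$ is positive and small.

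Put $b_t=(V_t-V_\infty)^{1-\vartheta}$. Concavity and (7) give, for large $t$,

$$
d_t^2\le c''(b_t-b_{t+1})(d_t+d_{t-1}),
$$

and hence

$$
d_t\le\tfrac14(d_t+d_{t-1})+c''(b_t-b_{t+1}).
$$

Summation gives $\sum d_t<\infty$, and convergence follows.

**Theorem 1(iii).** Symmetric orbits are the fixed points of $-F$. At such a point put $S=\nabla^2K(q)$ and $N=\nabla^2G(u)$. Then $N=S^{-1}$ or $N=I$, and in both cases $0\prec N\preceq S^{-1}$.

A perturbation $(\delta x,\delta u)=\nu^t(e,h)$ solves the linearization of $-F$ if and only if

$$
(\nu S^{-1}+\beta N)h=-(1-\beta)He,\qquad(\nu+1)e=-\eta\nu h .
$$

The multipliers are therefore the values of $\nu$ at which

$$
Q(\nu)=(\nu+1)(\nu S^{-1}+\beta N)-\nu C
$$

is singular. Note that $Q(1)=2\nabla^2\Phi(u)$.

Suppose $Q(1)\succ0$ and $Q(\nu)h=0$ with $h\ne0$. Then $\nu$ is a root of the real quadratic $h^*Q(\cdot)h$. This quadratic is positive at $1$, and it equals $h^*Ch>0$ at $-1$. Its constant coefficient is nonnegative and smaller than its leading coefficient. The Jury criterion gives $|\nu|<1$.

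If $Q(1)$ is singular, then $1$ is a multiplier. If $Q(1)$ has a negative eigenvalue, there is a real multiplier above $1$, because $Q(\nu)\succ0$ for large real $\nu$.

For $\beta>0$, the absolute Jacobian determinant of $F$ is $\beta^d$ (raw) or $\beta^d\det\nabla^2K$ (write-back), and never vanishes. Lee et al. (2019, Theorem 2) prove the following for a $C^1$ map with everywhere nonzero Jacobian determinant: the starts that converge to a fixed point with a multiplier outside the closed unit disc form a null set. Together with (ii), this proves the last claim.

**Corollary 2.** If $R\le1$, equation (9) has no nonzero solution. Let $R>1$. At the origin, $\nabla^2\Phi$ has the negative eigenvalue $(1+\beta)(1-R)$.

Consider an orbit in eigenspace $j$. On vectors of eigenspace $i$ orthogonal to $q$, the Hessian $\nabla^2\Phi$ equals $(1+\beta)(R_j-R_i)$. Along $q$ it is positive, because $S=g\varepsilon<g$ in that direction. So $\nabla^2\Phi\succeq0$ only in the top eigenspace, and $\nabla^2\Phi\succ0$ there if the top eigenvalue is simple. Equation (9) gives $g^*$ and $R_{\rm eff}=1$.

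**Proposition 3.** The origin is excluded as above. On a nonzero orbit $Cu=2Pu$, so $R_{\rm eff}\ge1$. From $S\succeq\varepsilon_*\Gamma$ and $\nabla^2\Phi\succeq0$ we get

$$
C/2\preceq S^{-1}+\beta N\preceq P/\varepsilon_* ,
$$

which is the upper bound.

For the last claim, take two scalar blocks with the same map. Let $C$ have eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $2(1+\beta)<c_1\le c_2$. On the orbit along $(1,1)$ we have $P=\frac{c_1}2I$ and $R_{\rm eff}=c_2/c_1$. With the raw buffer, $\nabla^2\Phi=P/\varepsilon_*-C/2$. This is positive definite exactly when $c_2/c_1<1/\varepsilon_*$, and $\varepsilon_*$ does not depend on $c_2$.

**Proposition 4.** The error adds $(1-\beta)\langle\zeta_t,w_t\rangle$ to (4), where $w_t=u_{t+1}+u_t$. Hence

$$
V_{t+1}-V_t\le(1-\beta)\left(-\tfrac12\|w_t\|^2+\|\zeta_t\|\|w_t\|\right)\le(1-\beta)\left(-\tfrac14\|w_t\|^2+\|\zeta_t\|^2\right).
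$$

Sum over $t$, and use $V_T\ge\inf\Phi$ and $x_{t+1}-x_{t-1}=-\eta w_t$. ∎

## B Proof for Section 4

**Slowly varying products.** Let $J(R)$ be a continuous family of invertible $2\times2$ matrices on a compact interval, with log spectral radius $\Lambda(R)$. Given $\omega>0$, there are $\omega',c>0$ such that, for small $\rho$ and any matrices with $\|J_t-J(R_t)\|\le\omega'$,

$$
\|J_{t-1}\cdots J_k\|\le c\exp\sum_{j=k}^{t-1}(\Lambda(R_j)+\omega).\tag{10}
$$

Indeed, by Dini's theorem $\|J(R)^n\|^{1/n}\to e^{\Lambda(R)}$ uniformly along powers of two. Fix a large such $n$ and cut the product into blocks of length $n$.

Suppose in addition that the eigenvalues are real with distinct moduli on the interval. Then the unit dominant eigenvector $e$ of $J(R_k)$ satisfies

$$
\|J_{t-1}\cdots J_ke\|\ge c^{-1}\exp\sum_{j=k}^{t-1}(\Lambda(R_j)-\omega).\tag{11}
$$

To see this, use a continuous eigenbasis, in which the factors are nearly diagonal. They preserve the cone $|e_2|\le|e_1|$ and multiply $|e_1|$ by at least $e^{\Lambda-\omega}$.

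**Part (i).** We may assume $R_{\rm out}-\delta>1$. Fix a small $\omega$. Choose a closed ball $U$ around the origin such that:

- on $U$, the Jacobians are within $\omega'$ of those at the origin and have determinant at least $\beta e^{-\omega}$;
- $U$ contains no nontrivial symmetric orbit for $R\in[R_{\rm out}-\delta,R_{\rm end}]$.

Differences of trajectories in $U$ evolve by averaged Jacobians, so (10) and (11) apply to them.

At $R_{\rm in}$ the origin is stable and, by Corollary 2, globally attracting. It therefore attracts $X$ uniformly. For any $r>0$ there is then a time $t_0$, independent of small $\rho$, with $\|s_{t_0}\|\le r$ for all starts in $X$. Take $cr$ smaller than the radius of $U$.

The function $\Lambda$ is nondecreasing on $[R_{\rm in},\infty)$. For small $\omega$, the sum in (10) with $k=t_0$ is therefore nonpositive up to $R_{\rm out}-\delta$. It tends to $-\infty$ uniformly on $[R_{\rm in}+\delta,R_{\rm out}-\delta]$. By induction the trajectory stays in $U$ up to $R_{\rm out}-\delta$, and (i) follows.

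**The exceptional set.** Put $R_1=R_++\omega$, $R_2=R_{\rm out}+\delta/2$ and $I(a,b)=\int_a^b\Lambda$. Let $X_\rho$ consist of the starts in $X$ that stay in $U$ from time $t_0$ until $R_t$ reaches $R_2$. Consider their image at the time when $R_t$ reaches $R_1$. For small $\rho$:

- By (10), the image lies in a disc of radius $\exp\{[I(R_{\rm in},R_1)+O(\omega)]/\rho\}$.
- By (11), each line parallel to the dominant eigenvector meets it in a set of diameter at most $\exp\{[-I(R_1,R_2)+O(\omega)]/\rho\}$.
- The map from $X_\rho$ to the image is injective. Its Jacobian determinant is at least $\exp\{[2I(R_{\rm in},R_1)-O(\omega)]/\rho\}$, because $2\Lambda=\log\beta$ on $[R_{\rm in},R_+]$.

Fubini's theorem and a change of variables give

$$
\operatorname{area}(X_\rho)\le\exp\{-[I(R_{\rm in},R_2)-O(\omega)]/\rho\}.
$$

Since $I(R_{\rm in},R_2)>0$, this is exponentially small when $\omega$ is small.

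**Capture.** Take any sequence $\rho\to0$ and any starts in $X\setminus X_\rho$. Shift each trajectory so that its first exit from $U$ after $t_0$ occurs at time zero. Along a subsequence, the exit parameters converge to some $R'\in[R_{\rm out}-\delta,R_2]$. The shifted trajectories converge pointwise to a two-sided trajectory $(\sigma_t)$ of the system frozen at $R'$, with $\sigma_t\in U$ for $t<0$ and $\sigma_0\ne0$.

The energy $V(\sigma_t)$ is monotone, and bounded as $t\to-\infty$. By (7) and (8), the backward limit points lie on symmetric orbits in $U$. Hence $\sigma_t\to0$ as $t\to-\infty$. If $\sigma_t$ also tended to zero forward, $V$ would be constant. Then $\sigma_{t+1}=-\sigma_t$ for all $t$, which forces $\sigma_0=0$. So by Theorem 1, $\sigma_t$ converges to the period-two orbit.

Along the subsequence, the swept trajectories thus enter any prescribed neighbourhood of the orbit a bounded number of steps after the exit. The orbit $\pm s^*(R)$ is continuous in $R$ and strictly linearly stable.

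Let $e_t=(-1)^ts_t\mp s^*(R_t)$. While $e_t$ is small, it satisfies $e_{t+1}=J_te_t+o(1)$, with $J_t$ close to the Jacobian of $-F$ on the orbit. Applying (10) to this family and using induction,

$$
\|e_t\|\le c\,e^{-c'(t-k)}\|e_k\|+o(1)
$$

from the entry time $k$ until $R_{\rm end}$. This is $o(1)$ once $R_t\ge R_{\rm out}+\delta$. Every sequence has such a subsequence, which proves the uniform statement (ii). ∎

## C Proofs for Section 5

**Theorem 6(i).** The inequality $D(a,b)\ge\alpha D(b,a)$ is preserved under sums of energies, so one block suffices. For fixed $\|a\|$ and $\|b\|$, both sides are affine in $\langle a,b\rangle$. It is therefore enough to treat $d=1$.

By symmetry and rescaling, we may take the two points to be $1$ and $\pm r$, with $0<r\le1$ and $\phi(1)=1$; the case $r=0$ follows by continuity. The elasticity bounds give $\tau\le\phi(\tau)\le\tau^p$ on $[0,1]$. Also $pg\le\phi'\le g$, and $g$ is decreasing.

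*Opposite signs.* With $Z=\int_r^1\phi$,

$$
D(-r,1)=1+r-Z,\qquad D(1,-r)=Z+(1+r)\phi(r).
$$

The bound $\phi(\tau)\le\tau^p$ shows that $D(-r,1)/D(1,-r)$ is at least the fraction that defines $\alpha_p$. The bound $\phi(\tau)\ge\tau$ gives $D(1,-r)\ge(1+r)^2/2\ge D(-r,1)$.

*Equal signs.* Since $g$ decreases,

$$
D(1,r)=\int_r^1(1-\tau)\phi'\ge p\int_r^1(1-\tau)g\ge p\int_r^1(\tau-r)g\ge pD(r,1).
$$

For the reverse order, when $a\ge r$,

$$
\frac{d}{da}\big[D(r,a)-pD(a,r)\big]=(a-r)\phi'(a)-p\big(\phi(a)-\phi(r)\big)\ge pr\big(g(r)-g(a)\big)\ge0 .
$$

Both ratios are thus at least $p$. Letting $r\to0$ in the definition of $\alpha_p$ shows $p\ge\alpha_p$.

**Theorem 6(ii).** Identify $\mathbb R^2$ with $\mathbb C$. For a large even $n$, put $\theta=2\pi/n$, $w_j=e^{ij\theta}$ and $\chi=\kappa\tan(\theta/2)$. We seek a $K$ that is $\alpha^2$-strongly convex with 1-Lipschitz gradient, takes equal values at all $w_j$, and satisfies

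$$
\psi(w_j)=\alpha(1+i\chi)w_j .
$$

By Taylor et al. (2017, Theorem 4), such a function exists if and only if, for all $j,k$,

$$
-\langle\psi(w_j),\Delta w\rangle\ge\frac{\alpha^2}2|\Delta w|^2+\frac{|\Delta\psi-\alpha^2\Delta w|^2}{2(1-\alpha^2)},
$$

where $\Delta w=w_k-w_j$ and $\Delta\psi=\psi(w_k)-\psi(w_j)$. Divide by $|\Delta w|^2/2$. The left side becomes

$$
\alpha\Big(1-\chi\cot\tfrac{(k-j)\theta}2\Big)\ge\alpha(1-\kappa)=\frac{2\alpha\beta}{1+\beta}.
$$

The right side becomes

$$
\frac{2\alpha^2}{1+\alpha}+\frac{\alpha^2\chi^2}{1-\alpha^2}.
$$

Since $\beta>\alpha$, the inequality holds for large $n$. The data are symmetric, so we may replace $K$ by its even part and subtract $K(0)$.

Along a segment from $b$ to $a$, parametrized by $\tau\in[0,1]$, the second derivative $k(\tau)$ of $K$ lies between $\alpha^2|a-b|^2$ and $|a-b|^2$ almost everywhere. Therefore

$$
D(a,b)-\alpha D(b,a)=\int_0^1\big(1-(1+\alpha)\tau\big)k(\tau)\,d\tau\ge0,
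$$

because the positive and negative parts of the weight have integrals $\frac1{2(1+\alpha)}$ and $\frac{\alpha^2}{2(1+\alpha)}$. So $\alpha(K)\ge\alpha$.

Finally,

$$
e^{i\theta}+1+\beta+\beta e^{-i\theta}=(1+\beta)(1+\cos\theta)(1+i\chi).
$$

Thus $q_t=(-1)^tw_t$ solves (6) when $C=\alpha^{-1}(1+\beta)(1+\cos\theta)I$. On this trajectory $\|u_{t+1}+u_t\|$ is a positive constant.

**Theorem 6(iii).** Here $C=2(1+\beta)R$. The sequence $(z,rz,-z,-rz)$ solves (6) if and only if

$$
2Rg(z)=c_0:=1-\kappa r,\qquad 2Rg(rz)=c_1:=1+\kappa/r .\tag{12}
$$

Eliminating $R$ gives $h_z(r)=0$, where

$$
h_z(r)=\log\frac{c_1}{c_0}-\log\frac{g(rz)}{g(z)} .
$$

Using $c_0+c_1=c_0c_1+1+\kappa^2$, we find

$$
r\,h_z'(r)=\frac{1+\kappa^2}{c_0c_1}-\varepsilon(rz).
$$

As $z\to\infty$, the functions $h_z$ converge in $C^1$ on compact subsets of $(0,1]$ to

$$
h(r)=\log\frac{r+\kappa}{(1-\kappa r)\,r^p}.
$$

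The condition $\beta>\beta_p$ means $\kappa<M_p$, which says precisely that $h$ is negative somewhere. Also $h(1)>0$, and $h$ is strictly convex in $\log r$ because $c_0c_1$ decreases in $r$. So $h$ has a root $r_*\in(0,1)$ with $h'(r_*)>0$.

For large $z$, the function $h_z$ then has a root $r(z)\to r_*$ that is continuous in $z$. The value of $R$ given by (12) is continuous in $z$ and tends to infinity. It therefore covers all large $R$.

Put $y_0=1-\varepsilon(z)c_0$ and $y_1=1-\varepsilon(rz)c_1$. The two-step Jacobian of (6) on the cycle has determinant $\beta^2$ and trace $(1+\beta)^2y_0y_1-2\beta$. The four-step Jacobian is its square. By the Jury criterion, the cycle is strictly stable if and only if

$$
-\kappa^2<y_0y_1<1 .
$$

The upper inequality holds because $0<y_0<1$ and $y_1<1$. For the lower one, as $z\to\infty$,

$$
y_0y_1+\kappa^2\to(1-p)(1+\kappa^2-p\,c_0c_1)=(1-p)\,c_0c_1\,r_*h'(r_*)>0,
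$$

with $c_0,c_1$ evaluated at $r_*$.

**The constants.** For $p=0$, $M_0=1$, so $\beta_0=0$.

For $p=1/3$, put $r=\xi^3$. The fraction defining $\alpha_p$ becomes $(3\xi^2-2\xi+1)/(\xi^2-2\xi+3)$, with minimum $2-\sqrt3$. With $v=1/\xi-\xi$, we have $M_{1/3}=\max v/(v^2+2)=1/\sqrt8$.

For $p=1/2$, put $r=\xi^2$. Then

$$
\alpha_{1/2}=\min\frac{1+3\xi^2+2\xi^3}{2+3\xi+\xi^3},\qquad M_{1/2}=\max\frac{\xi-\xi^2}{1+\xi^3}.
$$

The extrema lie at $\xi+1/\xi=2+2\sqrt3$ and $\xi+1/\xi=1+\sqrt3$, respectively. This gives $\alpha_{1/2}=0.4354\ldots$ and $\beta_{1/2}=0.6298\ldots$.

**Corollary 7.** The elasticity of the Legendre power map decreases from $1$ to $p$. Inserting $r^p\le1-p+pr$ in the denominator of $\alpha_p$ and comparing term by term gives

$$
\alpha_p\ge\frac p{2-p^2}\ge1-3(1-p).
$$

This proves sufficiency. For necessity, take $r=e^{-2/(1+p)}$ in $M_p$. Then

$$
M_p\ge\frac{\sinh\frac{1-p}{1+p}}{\cosh1}\ge\frac{1-p}{3.1}.
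$$

If $1-p>3.1\kappa$, then $\kappa<M_p$, and Theorem 6(iii) produces a four-cycle. ∎
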